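\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dmin}{\Delta_{\min}}
\newcommand{\dm}{\Delta_{m_2}}
\DeclareMathOperator{\kl}{kl}

\title{A Short Proof of the Instance-dependent Sample Complexity Bounds for Zero-sum Matrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maiti, Jamieson and Ratliff gave matching instance-dependent bounds on the number of noisy payoff observations needed to find an $\vep$-good solution or an $\vep$-Nash equilibrium of a $2\times2$ zero-sum game. We give a short proof of these bounds and of their extensions to $n\times 2$ games, with the same rates and with lower bound constants that are at least as good. One stopping rule yields all the upper bounds. The lower bounds for $\vep$-good solutions are read off from second differences of the value of the game, with no reference to the strategies an algorithm might return. We also show that a side condition in the original lower bound cannot be dropped, and we determine the sample complexity of the mixed $2\times 2$ games that violate it.
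\end{abstract}

\section{Introduction}

The cost of finding a good arm in a stochastic bandit is governed by the gaps between the means. \citet{mjr}, henceforth MJR, found the quantities that play this role in a $2\times2$ zero-sum game. The answer depends on what is asked of the players. For the identity matrix, about $1/\vep$ observations produce strategies whose payoff is within $\vep$ of the value, while strategies that neither player can improve by more than $\vep$ cost about $1/\vep^2$. The purpose of this paper is to give these results a short proof.

The model is that of MJR. A matrix $A\in\R^{n\times2}$ is unknown. In each round an algorithm selects an entry $(i,j)$ and receives an independent $1$-sub-Gaussian observation with mean $A_{ij}$. After $\tau$ rounds it stops and returns mixed strategies $x$ for the maximizing row player and $y$ for the minimizing column player. With $V_A=\max_x\min_y x^\top Ay$, the two objectives are
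\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item an \textbf{$\vep$-good solution}: $|x^\top Ay-V_A|\le\vep$;
\item an \textbf{$\vep$-Nash equilibrium}: $\max_i(Ay)_i-\vep\le x^\top Ay\le\min_j(x^\top A)_j+\vep$.
\end{enumerate}
Once an objective is fixed, a pair that meets it \emph{solves} $A$. An algorithm is \emph{PAC} (PAC-good or PAC-Nash) if, for every $A$, it stops almost surely and solves $A$ with probability at least $1-\delta$. Throughout, $\vep>0$ and $\delta\in(0,1)$. As in MJR, lower bounds refer to Gaussian observations of variance one.

We write $\|A\|=\max_{i,j}|A_{ij}|$. A \emph{gap} is the absolute difference of two entries in a common row or column, and $\dmin$ is the smallest gap. A pure strategy Nash equilibrium (PSNE) is an entry that is largest in its column and smallest in its row. We use three standard facts, proved in Appendix~\ref{app:games}.

\begin{proposition}\label{prop:easy}
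(a) An $\vep$-Nash equilibrium $(x,y)$ of $A$ is $\vep$-good, and $\max_i(Ay)_i\le V_A+2\vep$.
(b) An exact equilibrium of $A$ is an $\vep$-Nash equilibrium of every $B$ with $\|B-A\|\le\vep/2$.
(c) A PSNE of $A$ is a PSNE of every $B$ with $\|B-A\|\le\dmin/2$.
\end{proposition}

\subsection{Contributions}

For $A=[a,b;c,d]$, listed row by row, put
\[
D=a-b-c+d,\qquad \dm=\max\big\{\min\{|a-b|,|d-c|\},\ \min\{|a-c|,|d-b|\}\big\}.
\]
Call $A$ \emph{mixed} if it has no PSNE, or equivalently if its equilibrium is unique and not pure. The \emph{symmetries} are generated by swapping the rows, swapping the columns, and exchanging the players ($A\mapsto-A^\top$). They preserve both problems, as well as $|D|$, $\dmin$ and $\dm$. The lower bound of MJR in terms of $\dmin$ assumes that, after a symmetry,
\begin{equation}\label{eq:S}
D>0,\qquad \dmin=a-b,\qquad a-c\ge d-b. \tag{S}
\end{equation}
With $1/0=\infty$, define
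\[
K=\begin{cases}
\max\{1/\dmin^2,\ 1/(\vep|D|)\}&\text{for $\vep$-good solutions of a mixed game,}\\
\max\{1/\dmin^2,\ \dm^2/(\vep^2D^2)\}&\text{for $\vep$-Nash equilibria of a mixed game,}\\
1/\dmin^2&\text{for either objective when there is a PSNE,}
\end{cases}
\]
and, for a game with $n$ rows,
\[
T=\big\lceil 8\log(8n/\delta)/\vep^2\big\rceil,\qquad L=\log(8nT/\delta),\qquad \ell=\log\frac1{6\delta}.
\]
For $n=2$ and $\vep,\delta\le1/2$ we have $T=O(\vep^{-2}\log\frac1\delta)$ and $L=O(\log\frac1{\vep\delta})$. The main result of MJR is the following characterization, which we state with our constants.

\begin{theorem}\label{thm:main}
Fix either objective and a matrix $A\in\R^{2\times2}$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item With probability at least $1-\delta$, Algorithm~\ref{alg} solves $A$ using at most $4\min\{T,\lceil512KL\rceil\}$ samples.
\item If $A$ is mixed and satisfies \eqref{eq:S}, every PAC algorithm has $\E_A[\tau]\ge\min\{1/\vep^2,K\}\,\ell/75$.
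\end{enumerate}
\end{theorem}

We prove each of the five lower bounds of MJR under its original hypotheses, with $\ell$ in place of $\log\frac1{30\delta}$. Their three upper bounds are attained here by Algorithm~\ref{alg}, which takes the place of their three algorithms. The proof is shorter for the following reasons.
\begin{itemize}[itemsep=2pt]
\item \emph{The lower bounds do not parametrize the strategies.} For each family of alternatives, MJR expand the payoff of an arbitrary pair and then split into cases. But the payoff of a fixed pair is linear in the matrix, so for $\vep$-good solutions it suffices to show that the value is not close to linear. For $\vep$-Nash equilibria it suffices to lower the row that is played more often.
\item \emph{The upper bounds do not estimate the parameters.} MJR compare $\dmin$, $D$, $\dm$ and $\Delta_g$ with their empirical versions and follow the branches of each algorithm. We only exhibit one answer that is correct on a box around the true matrix.
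\item \emph{An exact identity replaces the perturbation analysis.} The error of any pair in a mixed game is a product of two indifference errors divided by $D$. The $1/\vep$ rate follows at once.
\end{itemize}
Appendices~\ref{app:games}--\ref{app:main} contain the whole proof of Theorem~\ref{thm:main}. Beyond the minimax theorem, they use only the sub-Gaussian tail bound and the usual change of measure inequality. As a by-product, Section~\ref{sec:side} shows that part (b) is false without \eqref{eq:S}, and gives the correct rate for every mixed game.

\subsection{Related Work}

\textbf{The original proof.} We keep several ideas of MJR: testing among three matrices, the directions in which the matrices are perturbed, uniform sampling with a fallback at time $T$, and biasing the equilibrium for the Nash objective. The product formula \eqref{eq:product} also appears, in coordinates, in their lower bound calculations. We use it for the upper bound. None of their results is assumed.

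\textbf{Instance-dependent bounds for games.} Later work treats identification of a PSNE \citep{mbjr}, regret in self-play \citep{ito}, and equilibrium estimates with small bias in games of any size \citep{jiang}. \citet{open} poses the optimal sample complexity in general games as an open problem. We are not aware of another proof of the bounds considered here.

\textbf{Pure exploration with many correct answers.} Stopping when one answer is correct for all plausible models is a standard principle. Likelihood ratio versions are used by \citet{dk} for finitely many answers and by \citet{pbc} for infinitely many, including $\vep$-Nash equilibria. Those papers describe the complexity as $\delta\to0$ through an optimization problem, whereas Theorem~\ref{thm:main} is explicit and holds at fixed $\delta$. Reducing a statistical rate to a deterministic perturbation problem is in the spirit of \citet{dl}, and second differences are the classical obstruction to approximation by affine functions.

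\section{From Sampling to Perturbation}

All the probability in the paper is contained in two lemmas, proved in Appendix~\ref{app:sampling}. Both concern whether nearby games have a common solution.

\begin{lemma}\label{lem:lower}
Suppose $\|B-A\|\le r$, $\|B'-A\|\le r$, and no pair solves all of $A,B,B'$. Then every PAC algorithm has $\E_A[\tau]\ge\ell/r^2$.
\end{lemma}

\begin{definition}[Stability]
A matrix $A$ is \emph{$r$-stable} if a single pair, called a \emph{witness}, solves every $B$ with $\|B-A\|\le r$.
\end{definition}

\begin{algorithm}[h]
\caption{Sample until one answer solves the whole confidence box}\label{alg}
\begin{algorithmic}[1]
\FOR{$t=1,\dots,T$}
\STATE Observe every entry once more, and let $\bar A_t$ be the matrix of sample means.
\STATE If $\bar A_t$ is $w_t$-stable, where $w_t=\sqrt{2L/t}$, return the lexicographically first witness.
\ENDFOR
\STATE Return an equilibrium of $\bar A_T$.
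\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:upper}
With probability at least $1-\delta$, Algorithm~\ref{alg} solves $A$ and, for every $r$ such that $A$ is $r$-stable, observes each entry at most $\min\{T,\lceil8L/r^2\rceil\}$ times.
\end{lemma}

For $2\times2$ games the search in line 3 can be replaced by a closed-form test, at the cost of a constant factor (Appendix~\ref{app:main}).

\section{Results for $\vep$-Good Solutions in $2\times2$ Games}

The proofs for this section are in Appendix~\ref{app:good}. The lower bounds rest on one observation.

\begin{lemma}\label{lem:second}
If some pair is $\vep$-good for $A-E$, $A$ and $A+E$, then $|V_{A+E}-2V_A+V_{A-E}|\le4\vep$.
\end{lemma}

\subsection{Lower bound in terms of $|D|$}

Among mixed games the value equals $\det A/D$. In the direction $[1,0;0,-1]$ this is a parabola, and its curvature gives Theorem~1 of MJR.

\begin{theorem}\label{thm:D}
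If $A$ is mixed and $\vep<\dmin^2/(3|D|)$, every PAC-good algorithm has $\E_A[\tau]\ge\ell/(3\vep|D|)$.
\end{theorem}

\subsection{Lower bound in terms of $\dmin$ and $\vep$}

In the direction $[1,-1;1,-1]$ the value has a kink where the first row becomes constant. The next statement contains both Theorem~2 of MJR ($a-b=\dmin>0$) and their Theorem~3 on games with multiple equilibria ($a=b$), with $25$ in place of $36$.

\begin{theorem}\label{thm:kink}
Suppose $\min\{a,d\}\ge\max\{b,c\}$, $D>0$ and $a-c\ge d-b$. Then every PAC-good algorithm has $\E_A[\tau]\ge\ell/(25\max\{\vep,a-b\}^2)$.
\end{theorem}

\subsection{Upper bound}

At a mixed equilibrium both players are indifferent between their actions. A perturbation of size $r$ disturbs each indifference by $O(r)$, and the two errors multiply. With Lemma~\ref{lem:upper} and Proposition~\ref{prop:easy}(c), this gives the bounds in Theorem~4 of MJR.

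\begin{theorem}\label{thm:goodup}
For the $\vep$-good objective, a mixed game is $r$-stable with $r=\min\{\dmin/4,\sqrt{\vep|D|/8}\}$.
\end{theorem}

\section{Results for $\vep$-Nash Equilibria in $2\times2$ Games}

\subsection{Lower bound}

An $\vep$-Nash equilibrium must make the two rows nearly tied. A small shift against the more likely row then destroys it. This gives Theorem~5 of MJR with $4$ in place of $9$. The proofs of this theorem and the next are in Appendix~\ref{app:nash}.

\begin{theorem}\label{thm:nashlow}
If $A$ is mixed, every PAC-Nash algorithm has $\E_A[\tau]\ge\dm^2\,\ell/(4\vep^2D^2)$.
\end{theorem}

\subsection{Upper bound}

A symmetry puts any mixed game in the \emph{normal form}
\[
0<a-b\le D/2,\qquad 0<a-c\le D/2
\]
(see Appendix~\ref{app:games}). Then $\{a-b,a-c\}=\{\dmin,\dm\}$. Fix such a form and let $\Gamma=a-c\ge\dmin$. We tilt the equilibrium until the first row and column are best responses throughout the box. Each player can then lose only on the weight given to the second action. This gives the bounds in Theorem~6 of MJR.

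\begin{theorem}\label{thm:nashup}
For the $\vep$-Nash objective, a mixed game is $r$-stable with $r=\min\{\Gamma/2,\ \vep|D|/(8\dm)\}$.
\end{theorem}

\subsection{Games that violate the side condition}\label{sec:side}

The rate in Theorem~\ref{thm:main} is sometimes quoted without \eqref{eq:S}, but the condition is needed. For $0<\vep<1$, take
\[
A=\begin{bmatrix}0&-\vep\\-\sqrt\vep&1\end{bmatrix}.
\]
Here $\dmin=\vep$, so $\min\{1/\vep^2,K\}=1/\vep^2$ for both objectives. Yet $A$ is in normal form with $\Gamma=\dm=\sqrt\vep$ and $D\ge1$. By Theorem~\ref{thm:nashup} it is $(\sqrt\vep/8)$-stable, so $O(L/\vep)$ samples suffice. The estimates used above also settle the general case (Appendix~\ref{app:side}).

\begin{theorem}\label{thm:sharp}
For a mixed game, let $\rho$ be the radius below that corresponds to the objective:
\[
\rho_{\rm Nash}=\max\Big\{\vep,\ \min\Big\{\Gamma,\frac{\vep|D|}{\dm}\Big\}\Big\},\qquad
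\rho_{\rm good}=\max\Big\{\rho_{\rm Nash},\ \min\big\{\dmin,\sqrt{\vep|D|}\big\}\Big\}.
\]
Every PAC algorithm has $\E_A[\tau]\ge\ell/(75\rho^2)$. With probability at least $1-\delta$, Algorithm~\ref{alg} solves $A$ using at most $4\lceil512L/\rho^2\rceil$ samples.
\end{theorem}

\section{Results for $n\times2$ Games}

Let $A\in\R^{n\times2}$ have a unique equilibrium $(x^*,y^*)$. In a game with a unique equilibrium the two supports have equal size \citep{bks}. So if there is no PSNE, we may take $x^*$ to be supported on rows $1$ and $2$. Let $D$ refer to these rows, and put $s_i=A_{i1}-A_{i2}$. The additional parameter of MJR is
\[
\Delta_g=\min_{i\ge3}\ \frac{|D|}{|D|+|s_i|}\,\big(V_A-(Ay^*)_i\big).
\]
The two results below recover their Theorems~7 and~8, and are proved in Appendix~\ref{app:n}.

\subsection{Lower bound in terms of $\Delta_g$}

\begin{theorem}\label{thm:nlow}
Let $A=[a,b;c,d;e,f]$ be as above, with $\min\{a,d\}>\max\{b,c\}$ and $\min\{a,f\}>\max\{b,e\}$. Put
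\[
D'=a-b-e+f,\qquad \Delta=\frac{(d-b)D'-(f-b)D}{D+D'},\qquad \lambda=\frac{(a-b)\Delta}{\max\{D,D'\}}.
\]
If $\vep<\lambda/4$, every PAC-good algorithm has $\E_A[\tau]\ge\ell/(4\Delta_g^2)$.
\end{theorem}

\subsection{Identifying the support}

Say that a pair of index sets solves $B$ if $B$ has an equilibrium with exactly these supports. Run Algorithm~\ref{alg} with this notion in line 3, leaving its last line unchanged.

\begin{theorem}\label{thm:nup}
Let $\gamma=\dmin$ if $A$ has a PSNE, and $\gamma=\min\{\dmin,\Delta_g\}$ otherwise. Let $N=\lceil128L/\gamma^2\rceil$. With probability at least $1-\delta$, the algorithm observes each entry at most $\min\{T,N\}$ times and returns either the supports of $(x^*,y^*)$ or, only when $N>T$, an $\vep$-Nash equilibrium.
\end{theorem}

\section{Conclusion and Open Questions}

The sample complexity of a mixed $2\times2$ game is determined, up to a logarithm, by the largest box around it on which one answer stays correct. Three collinear matrices are enough to bound the size of that box. Lemmas~\ref{lem:lower}--\ref{lem:second} extend directly to games of any size, but uniform sampling is wasteful when many entries are irrelevant. Can boxes with unequal sides give explicit matching bounds for the problem of \citet{open}? And how many alternatives must a sharp lower bound use when the supports are large?

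\appendix

\section{Facts about Matrix Games}\label{app:games}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Part (a) follows from
\[
x^\top Ay-\vep\le\min_j(x^\top A)_j\le V_A\le\max_i(Ay)_i\le x^\top Ay+\vep.
\]
For (b) and (c), passing from $A$ to $B$ changes the gain from any deviation by at most $2\|B-A\|$.
\end{proof}

Now let $A=[a,b;c,d]$. It is mixed exactly when every cell offers some player a strictly improving move. The square has four cells and four edges, so these moves must form a cycle. Thus $A$ is mixed if and only if $a-b$, $a-c$, $d-b$, $d-c$ are all positive or all negative. In that case $|D|=|a-b|+|d-c|=|a-c|+|d-b|$.

With $u=(1,-1)^\top$, the payoff differences between the two rows and between the two columns are
\[
g_A(y)=u^\top Ay=(a-c)-Dy_2,\qquad h_A(x)=x^\top Au=(a-b)-Dx_2.
\]
Each changes by at most $2\|B-A\|$ when $A$ is replaced by $B$. They vanish at
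\begin{equation}\label{eq:eq}
x^*=(d-c,\ a-b)/D,\qquad y^*=(d-b,\ a-c)/D,
\end{equation}
so $(x^*,y^*)$ is an equilibrium whenever these vectors are nonnegative. In a mixed game they are positive. Every optimal strategy must then leave the opponent indifferent, so the equilibrium is unique. To reach the normal form, swap rows and columns until $x_1^*,y_1^*\ge1/2$, and then exchange the players if $D<0$.

The matrices $[x\ u]$ and $[y\ u]$ have determinant $-1$, so
\[
\det A=\det\big([x\ u]^\top A\,[y\ u]\big)=D\,x^\top Ay-g_A(y)h_A(x).
\]
Applying this first to $(x^*,y^*)$ and then to an arbitrary pair gives, for a mixed game,
\begin{equation}\label{eq:product}
V_A=\frac{\det A}{D},\qquad x^\top Ay-V_A=\frac{g_A(y)\,h_A(x)}{D}.
\end{equation}

\section{Proofs of the Sampling Lemmas}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use Lemma~1 of \citet{kcg}. For unit-variance Gaussian observations, an almost surely finite stopping time $\tau$, and an event $F$ determined at time $\tau$, it states that
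\[
\tfrac12\sum_{i,j}\E_A[N_{ij}]\,(A_{ij}-B_{ij})^2\ge\kl\big(\P_A(F),\P_B(F)\big).
\]
Here $N_{ij}$ counts the observations of $(i,j)$, and $\kl$ is the binary relative entropy. Since binary entropy is at most $\log2$, we have $\kl(p,q)\ge p\log(1/q)-\log2$.

An output that solves $A$ fails on $B$ or on $B'$. So for one of them, say $B$, the event $F$ that the output fails on $B$ has $\P_A(F)\ge(1-\delta)/2$. Also $\P_B(F)\le\delta$. Therefore
\[
r^2\,\E_A[\tau]\ge(1-\delta)\log(1/\delta)-\log4\ge\ell,
\]
because $\delta\log(1/\delta)\le1/\mathrm e<\log(3/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
A mean of $t$ observations errs by more than $w$ with probability at most $2\exp(-tw^2/2)$. By a union bound, each of the events
\[
\|\bar A_t-A\|\le w_t\ \text{ for all }t\le T,\qquad\text{and}\qquad\|\bar A_T-A\|\le\vep/2
\]
fails with probability at most $\delta/2$. Assume both hold. A witness returned in line 3 solves $A$ because $A$ lies in its box. The output of the last line is $\vep$-Nash and $\vep$-good by Proposition~\ref{prop:easy}. Finally, if $t\ge8L/r^2$ then $2w_t\le r$, so the box of radius $w_t$ about $\bar A_t$ lies inside the box of radius $r$ about $A$. If $A$ is $r$-stable, the test in line 3 then succeeds.
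\end{proof}

\section{Proofs for $\vep$-Good Solutions}\label{app:good}

\begin{proof}[Proof of Theorem~\ref{thm:goodup}]
The witness is $(x^*,y^*)$. Let $\|B-A\|\le r$. Each of $a-b$, $a-c$, $d-b$, $d-c$ keeps its sign and at least half its size, so $B$ is mixed and its parameter $D_B$ satisfies $|D_B|\ge|D|/2$. Also $|g_B(y^*)|,|h_B(x^*)|\le2r$. By \eqref{eq:product},
\[
|x^{*\top}By^*-V_B|\le8r^2/|D|\le\vep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
The linear function $B\mapsto x^\top By$ has second difference zero, and it is within $\vep$ of $V_B$ at each of the three matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $r=\sqrt{3\vep|D|}<\dmin$ and $E=[r,0;0,-r]$. Adding $\pm E$ moves each gap by $r$ and fixes $D$, so $A\pm E$ are mixed. By \eqref{eq:product},
\[
|V_{A+E}-2V_A+V_{A-E}|=2|\det E|/|D|=6\vep.
\]
Apply Lemmas~\ref{lem:second} and~\ref{lem:lower}.
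\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kink}]
The pair \eqref{eq:eq} is an equilibrium, and both rows pay $V_A=a-(a-b)y_2^*$ against $y^*$. Let $E=[r,-r;r,-r]$ with $r>0$. The column player may use $y^*$ in $A+E$ and the first column in $A-E$, so
\[
V_{A+E}\le V_A+r(1-2y_2^*),\qquad V_{A-E}\le a-r=V_A+(a-b)y_2^*-r.
\]
Adding these gives
\begin{equation}\label{eq:kink}
2V_A-V_{A+E}-V_{A-E}\ge\frac{a-c}{D}\,\big(2r-(a-b)\big).
\end{equation}
Only now do we use $a-c\ge d-b$, which says that $(a-c)/D\ge1/2$. For $r=5\max\{\vep,a-b\}$ the right side is at least $9\vep/2$. Apply Lemmas~\ref{lem:second} and~\ref{lem:lower}.
\end{proof}

\section{Proofs for $\vep$-Nash Equilibria}\label{app:nash}

\begin{proof}[Proof of Theorem~\ref{thm:nashup}]
In normal form, define the witness by
\[
x_2=\frac{a-b+2r}{D},\qquad y_2=\frac{a-c-2r}{D}.
\]
Since $2r\le a-c$, both numbers lie in $[0,2\dm/D]\subseteq[0,1]$. We have $g_A(y)=2r$ and $h_A(x)=-2r$. So if $\|B-A\|\le r$, then
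\[
0\le g_B(y)\le4r,\qquad-4r\le h_B(x)\le0.
\]
The first row and the first column are therefore best responses in $B$. Switching to them gains $x_2g_B(y)$ and $y_2|h_B(x)|$ respectively, and both are at most $8r\dm/D\le\vep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nashlow}]
Let $\mu=\dm/|D|$. By \eqref{eq:eq}, after exchanging the players if necessary, $\mu=\min_ix_i^*\le1/2$. Put $r=2\vep/\mu$ and $E=[r,r;-r,-r]$. Suppose $(x,y)$ is an $\vep$-Nash equilibrium of $A$. Since $x^{*\top}Ay=V_A$ and $x^*$ puts weight at least $\mu$ on the worse row, Proposition~\ref{prop:easy}(a) gives
\[
\mu\,|g_A(y)|\le\max_i(Ay)_i-x^{*\top}Ay\le2\vep.
\]
So against $y$ the rows of $A$ differ by at most $r$. Choose $i$ with $x_i\ge1/2$, and consider whichever of $A\pm E$ lowers row $i$. In that game row $i$ is worse than the other row by at least $2r-r=r$. Abandoning it gains at least $r/2\ge2\vep$. Hence no pair solves all of $A$, $A+E$ and $A-E$, and Lemma~\ref{lem:lower} applies.
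\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
(a) Theorem~\ref{thm:goodup}, Theorem~\ref{thm:nashup} or Proposition~\ref{prop:easy}(c), as appropriate, shows that $A$ is $r$-stable with $1/r^2\le64K$. Apply Lemma~\ref{lem:upper}.

(b) We may assume $\ell>0$. Put $H=\min\{1/\vep^2,K\}$ and $H_0=1/\max\{\vep,\dmin\}^2$. Theorem~\ref{thm:kink} gives $\E_A[\tau]\ge H_0\ell/25$ for both objectives, since a PAC-Nash algorithm is PAC-good. For the Nash objective, $H\le\max\{H_0,\dm^2/(\vep^2D^2)\}$, and Theorem~\ref{thm:nashlow} covers the second term. For the good objective, if $\vep\ge\dmin^2/(3|D|)$ then $H\le3H_0$. Otherwise $H\le1/(\vep|D|)$ and Theorem~\ref{thm:D} applies.
\end{proof}

\paragraph{A closed-form stopping test.} Let $R(A)\le\dmin/2$ be the radius used in part (a), with $\Gamma$ replaced by $\dmin$. Line 3 may simply test whether $w_t\le R(\bar A_t)$ and return the explicit witness constructed above for $\bar A_t$. Correctness is unaffected. If $\|\bar A_t-A\|\le w_t\le R(A)/3$, the four signed gaps change by factors in $[1/2,3/2]$. So do $\dmin$, $\dm$ and, for a mixed game, $|D|$. Hence $R(\bar A_t)\ge R(A)/3\ge w_t$, and the test succeeds. The constant $8$ in Lemma~\ref{lem:upper} becomes $18$, with $r=R(A)$.

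\section{Proofs for $n\times2$ Games}\label{app:n}

\begin{proof}[Proof of Theorem~\ref{thm:nup}]
The proof of Lemma~\ref{lem:upper} applies to answers of any kind in line 3. It therefore suffices to show that, if $\gamma>0$, the supports of $(x^*,y^*)$ solve every $B$ with $\|B-A\|\le r=\gamma/4$. For a PSNE this is Proposition~\ref{prop:easy}(c).

Otherwise, the top $2\times2$ block of $A$ has nonzero gaps and an equilibrium with full support. Its signed gaps are the numbers $Dx_i^*$ and $Dy_j^*$, so it is mixed. As $2r<\dmin$, the top block of $B$ is mixed too. Let $(x,y)$ be its equilibrium, and compute $g$ on the top blocks. Since $g_B(y)=0$, we have $|D|\,|y_1-y_1^*|=|g_A(y)|\le2r$. Using $|s_1|\le|D|$, we get for $i\ge3$
\[
(By)_1-(By)_i\ \ge\ V_A-(Ay^*)_i-|s_1-s_i|\frac{2r}{|D|}-2r\ \ge\ \Big(1+\frac{|s_i|}{|D|}\Big)(\Delta_g-4r)\ \ge\ 0.
\]
So $(x,y)$, with $x$ extended by zeros, is an equilibrium of $B$.
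\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nlow}]
Note that $\Delta>0$, because $\lambda>4\vep$. Let $A_t=A+t\,[0,0;-1,-1;1,1]$. Against $(q,1-q)$, row $1$ pays $b+(a-b)q$, which increases in $q$. The payoffs of rows $2$ and $3$ decrease in $q$, and meet that of row $1$ at
\[
q_2(t)=\frac{d-b-t}{D},\qquad q_3(t)=\frac{f-b+t}{D'}.
\]
Over $q\in\R$, the upper envelope of the three lines is smallest at the larger of these points. Thus
\[
V_{A_t}\ge b+(a-b)\max\{q_2(t),q_3(t)\},
\]
with equality when the maximum lies in $[0,1]$. The definition of $\Delta$ gives $0<q_3(0)<q_3(\Delta)=q_2(\Delta)<q_2(0)<1$, so equality holds at $t=0$ and $t=\Delta$. Hence
\[
V_{A_0}-2V_{A_\Delta}+V_{A_{2\Delta}}\ge(a-b)\Delta\Big(\frac1D+\frac1{D'}\Big)\ge2\lambda>4\vep.
\]
Lemmas~\ref{lem:second} and~\ref{lem:lower} give $\E_A[\tau]\ge\ell/(4\Delta^2)$. Finally, $V_A-(Ay^*)_3=D'\big(q_2(0)-q_3(0)\big)=\Delta(D+D')/D$, so $\Delta_g=\Delta(D+D')/(D+f-e)\ge\Delta$.
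\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:side}

\begin{proof}
By Proposition~\ref{prop:easy}(a,b) and Theorems~\ref{thm:goodup} and~\ref{thm:nashup}, $A$ is $(\rho/8)$-stable. Lemma~\ref{lem:upper} gives the upper bound.

For the lower bound, assume $\ell>0$ and put $A$ in normal form. Call $s>0$ \emph{hard} if every PAC algorithm has $\E_A[\tau]\ge\ell/(25s^2)$. We need a hard $s\le\sqrt3\,\rho$. Let $\alpha=\max\{\vep,\Gamma\}$ and $\beta=\vep D/\dm$, so that $\min\{\alpha,\beta\}\le\rho_{\rm Nash}$. The matrix $[-c,-a;-d,-b]$ is an image of $A$ under a symmetry, and it meets the hypotheses of Theorem~\ref{thm:kink} because $d-c\ge a-b$. So $\alpha$ is hard for both objectives. For the Nash objective $\beta$ is also hard, by Theorem~\ref{thm:nashlow}, which finishes that case.

Consider the good objective. If $\vep<\dmin^2/(3D)$, then $\sqrt{\vep D}\le\rho_{\rm good}$ is hard by Theorem~\ref{thm:D}. Otherwise $\dmin\le\sqrt3\,\rho_{\rm good}$. If $\Gamma=\dmin$, take $s=\alpha$. If not, then $a-b=\dmin$ and $a-c=\dm$, and the right side of \eqref{eq:kink} exceeds $4\vep$ for $r=\dmin+2\beta$. So $\max\{\dmin,\beta\}$ is hard by Lemmas~\ref{lem:second} and~\ref{lem:lower}. The smaller of this number and $\alpha$ is at most $\max\{\dmin,\rho_{\rm Nash}\}\le\sqrt3\,\rho_{\rm good}$.
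\end{proof}

\end{document}
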